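\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Zeno Product Formula: \\ Sharp Convergence and Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small Let $H$ be a nonnegative self-adjoint operator and $P$ an orthogonal projection for which the Zeno Hamiltonian $H_P$ is densely defined. Exner and Ichinose proved that $(Pe^{-itH/n}P)^n$ tends to $e^{-itH_P}P$ in mean square with respect to $t$, and later asserted strong convergence for every $t$. We show that this assertion is false: the formula can fail at all $t\ne0$ at once. We prove instead that it holds strongly, locally uniformly in time, when the step size avoids a set of finite logarithmic measure, and that this bound is optimal. Consequently, convergence for almost every $t$ is guaranteed along a given sequence of integers if and only if the sequence is a finite union of lacunary ones. For a free particle observed in a Lipschitz domain we prove strong convergence for every $t$.}
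\end{quote}

\section{Introduction}

A quantum system which is asked again and again whether it lies in a subspace $\Ran P$ tends to stay there. This observation goes back to Beskow and Nilsson \cite{BN} and owes its name, the Zeno effect, to Misra and Sudarshan \cite{MS}. Its mathematical study, begun by Friedman \cite{Fr}, concerns the formula
\begin{equation}\label{zeno}
 \lim_{n\to\infty}\,(Pe^{-itH/n}P)^nf=e^{-itH_P}Pf ,
\end{equation}
where $H_P$ is associated with the form of $H$ restricted to $\Ran P$, cf.\ \cite[Sec.~2.4]{Ex}. The formula may fail if $H$ is not semibounded or if $H_P$ is not densely defined \cite{Ex,MaS}. The question is whether these are the only obstructions.

Assuming that neither occurs, Exner and Ichinose \cite{EI1} proved \eqref{zeno} in $L^2_{\rm loc}(\R;\HH)$. This gives convergence for almost every $t$ along some unspecified subsequence. Analogous mean square results for pairs of unitary groups are due to Cachia \cite{Ca} and to Exner and Neidhardt \cite{EN}. Exner, Ichinose, Neidhardt and Zagrebnov \cite{EINZ} obtained strong convergence when $\Ran P\subset D[H^{1/2}]$, and in general after inserting an energy cutoff. They identified the changes of sign of $\sin(tH/n)$ as the obstacle to removing the cutoff. Finally, \cite[Thm~1.1]{EI2} states that \eqref{zeno} holds in the norm of $\HH$ for all $f$ and $t$, with no further hypothesis.

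We show that this last statement is incorrect. There is an explicit pair $(H,P)$ satisfying both assumptions, and a state whose survival probability has lower limit zero for every $t\neq0$. We then find the sharp substitute for it. The formula can fail only at exceptional step sizes $\tau=t/n$, and these form a set of finite measure with respect to $d\tau/\tau$. No larger weight will do. This strengthens the theorem of \cite{EI1} for a fixed projection, and it determines exactly which sequences of integers always give convergence almost everywhere. As in \cite{EI1}, we pass from the semigroup to the unitary group through the Poisson kernel, an idea of Feldman \cite{Fe}. The new ingredient is an inequality whose right-hand side is the derivative of a bounded monotone function, so that it can be integrated over all scales.

The counterexample also reopens the case which motivated \cite{EI1}, that of a free particle observed in a domain $\Omega\subset\R^d$. Facchi et al.\ \cite{FP} argued by stationary phase that the limit is generated by the Dirichlet Laplacian. We prove this, with strong convergence for every $t$, for a class of open sets containing all locally Lipschitz domains.

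The general results are stated in Section~\ref{s-main}. The convergence theorem is proved in Sections~\ref{s-proof} and~\ref{s-lemma}. The counterexamples are constructed in Section~\ref{s-res}, which can be read independently of those two sections. Section~\ref{s-example} treats the free particle.

\section{The main result}\label{s-main}

Let $H\ge0$ be self-adjoint in a separable Hilbert space $\HH$ and let $P$ be an orthogonal projection. Semibounded operators reduce to this case by a shift and a change of sign. Inner products are antilinear in the first argument. We put
\[
 \KK:=\Ran P,\qquad \DD:=\KK\cap D[H^{1/2}],\qquad \KK_0:=\overline{\DD},
\]
and denote by $H_P$ the self-adjoint operator in $\KK_0$ associated with the closed form $u\mapsto\|H^{1/2}u\|^2$ on $\DD$. The pair $(H,P)$ is called \emph{admissible} if $\KK_0=\KK$. This is the density hypothesis of \cite{EI1,EI2}. We write $F(\tau)$ for the contraction $Pe^{-i\tau H}P$, usually regarded as an operator in $\KK$.

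Our convergence theorem does not need admissibility. For an admissible pair it applies to every $f\in\HH$.

\begin{theorem}\label{main}
There is an open set $E\subset(0,1)$, depending only on $H$ and $P$, with
\begin{equation}\label{logm}
 \int_E\frac{d\tau}{\tau}<\infty ,
\end{equation}
such that for every $f\in\HH$ with $Pf\in\KK_0$, every $T>0$ and $\varepsilon=\pm1$,
\begin{equation}\label{conv}
 \lim_{\tau\downarrow0,\ \tau\notin E}\ \max_{1\le n\le T/\tau}
 \big\|(Pe^{-i\varepsilon\tau H}P)^nf-e^{-i\varepsilon n\tau H_P}Pf\big\|=0 .
\end{equation}
The same is true for the products $(Pe^{-i\varepsilon\tau H})^n$ and $(e^{-i\varepsilon\tau H}P)^n$.
\end{theorem}

We say that the Zeno formula \emph{holds at $t$ along} an infinite set $\NN\subset\N$ if \eqref{zeno} and its two nonsymmetric versions hold in the norm of $\HH$ as $n\to\infty$ in $\NN$, for all $f$ with $Pf\in\KK_0$. We call $\NN$ \emph{sparse} if
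\[
 \sup_{y>0}\,\#\big(\NN\cap[y,2y]\big)<\infty .
\]
Equivalently, $\NN$ is a finite union of lacunary sequences. The powers of two are an example.

\begin{corollary}\label{cor}
{\rm(i)} If $\NN$ is sparse, the Zeno formula holds along $\NN$ at almost every $t\in\R$.

{\rm(ii)} For almost every $t$ there is a set $\BB_t\subset\N$ with $\sum_{n\in\BB_t}1/n<\infty$ such that the formula holds at $t$ along $\N\setminus\BB_t$. In particular, for such $t$ and for $Pf\in\KK_0$,
\[
 \frac1N\sum_{n=1}^N\big\|(Pe^{-itH/n}P)^nf-e^{-itH_P}Pf\big\|\longrightarrow0 .
\]

{\rm(iii)} For $Pf\in\KK_0$ the three products converge in $L^2_{\rm loc}(\R;\HH)$.
\end{corollary}

For admissible pairs, part (iii) is the theorem of \cite{EI1} with a fixed projection. The next theorem shows that these results are sharp. To read it, note that $e^{-itH_P}$ preserves the norm.

\begin{theorem}\label{counter}
{\rm(i)} There are an admissible pair and a unit vector $v\in\KK$ such that
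\[
 \liminf_{n\to\infty}\big\|(Pe^{-itH/n}P)^nv\big\|=0\qquad\text{for every } t\ne0 .
\]

{\rm(ii)} If $\NN$ is not sparse, there are an admissible pair and a unit vector $v\in\KK$ for which this lower limit, taken along $\NN$, is zero for almost every $t$.

{\rm(iii)} Let $W\ge0$ be measurable on $(0,1)$ with $W(\tau)\to\infty$ as $\tau\downarrow0$. There is an admissible pair for which every measurable set $E$ with the property \eqref{conv} satisfies $\int_EW(\tau)\,d\tau/\tau=\infty$.

{\rm(iv)} There are an admissible pair and a unit vector $f\in\KK$ such that
\[
 \limsup_{n\to\infty}\big\|(Pe^{-itH/n}P)^nf\big\|<1\qquad\text{for every rational } t\ne0 .
\]
At these times the Zeno formula holds along no subsequence.
\end{theorem}

\begin{corollary}\label{iff}
An infinite set $\NN\subset\N$ is sparse if and only if, for every admissible pair, the Zeno formula holds along $\NN$ at almost every $t$.
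\end{corollary}

The theorem of \cite{EI1} also allows the projection to depend on $n$. It assumes that $s\mapsto P(s)$ is strongly continuous near zero, that $P(0)=P$ with $(H,P)$ admissible, and that
\begin{equation}\label{var}
 D[H^{1/2}P(s)]\supset D[H^{1/2}P],\qquad
 \lim_{s\to0}\|H^{1/2}P(s)u\|=\|H^{1/2}Pu\|
\end{equation}
for $u\in D[H^{1/2}P]$. In that generality no subsequence can be named in advance, which is why we keep $P$ fixed.

\begin{proposition}\label{variable}
For any positive integers $n_1<n_2<\cdots$ there are $H$ and $P(\cdot)$ with these properties, and a unit vector $f\in\Ran P$, such that for every $t\ne0$
\[
 \liminf_{k\to\infty}\big\|[P(1/n_k)e^{-itH/n_k}P(1/n_k)]^{n_k}f\big\|=0 .
\]
\end{proposition}

\begin{remark}
Theorem~\ref{counter}(i) contradicts \cite[Thm~1.1]{EI2}, even if the convergence there is replaced by weak convergence. The proof in \cite{EI2} passes from almost every $t$ to every $t$ by asserting that the functions $t\mapsto[I+\tau^{-1}(I-F(t\tau))]^{-1}f$ are equicontinuous as $\tau\downarrow0$. Together with the mean square convergence from \cite{EI1}, this would imply \eqref{zeno}, so it cannot hold in our example. The results of \cite{EI1} and \cite{EINZ} are not affected.
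\end{remark}

\begin{remark}
In Theorem~\ref{counter}(i) the upper limit equals one for almost every $t$, by Corollary~\ref{cor}. Thus the survival probability oscillates between $0$ and $1$ as the measurements become more frequent. The cause is that $e^{-i\tau H}$ sees energies only modulo $2\pi/\tau$. At certain step sizes a large positive energy acts as a negative one, and a state of high energy comes into resonance with the initial state.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{s-proof}

For $\tau>0$ we define in $\KK$
\[
 S(\tau):=\tau^{-1}\big(I-F(\tau)\big),\qquad R_\tau:=\big(I+S(\tau)\big)^{-1},
\]
and in $\KK_0$ we put $R:=(I+iH_P)^{-1}$. Since $\re S(\tau)\ge0$, the operator $R_\tau$ is a contraction. It is strongly continuous in $\tau>0$. The theorem rests on the following estimate, which is proved in the next section.

\begin{lemma}\label{key}
For every $g\in\KK_0$ and $\eta>0$ there is $\tau_0>0$ such that the open set
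\[
 E(g,\eta):=\{\tau\in(0,\tau_0):\ \|R_\tau g-Rg\|>\eta\}
\]
satisfies $\int_{E(g,\eta)}d\tau/\tau\le8\pi\|g\|^2/\eta^2$.
\end{lemma}

The passage from resolvents to products is a version of Chernoff's theorem \cite[Thm~1.1]{Ch}. We give the proof because $\tau$ is restricted and $\KK_0$ may be smaller than $\KK$.

\begin{lemma}\label{chernoff}
Let $\Gamma\subset(0,1)$ accumulate at zero, and suppose that $R_\tau g\to Rg$ for all $g\in\KK_0$ as $\tau\to0$ in $\Gamma$. Then the limit relations of Theorem~\ref{main} hold as $\tau\to0$ in $\Gamma$.
\end{lemma}

\begin{proof}
We use repeatedly that strong convergence of contractions is uniform on compact sets. For $f\in D[H_P^2]$ put
\[
 f(s):=e^{-isH_P}f,\qquad g(s):=(I+iH_P)f(s),\qquad y(s):=R_\tau g(s).
\]
The function $g$ is continuously differentiable. Uniformly on $[0,T]$ we have $y(s)\to f(s)$ and $R_\tau g'(s)\to f'(s)$. Since $S(\tau)R_\tau=I-R_\tau$,
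\begin{align*}
 F(\tau)y(s)-y(s+\tau)&=-\tau\big(g(s)-y(s)\big)-R_\tau\big(g(s+\tau)-g(s)\big)\\
 &=-\tau\big(g(s)-f(s)+f'(s)\big)+o(\tau)=o(\tau),
\end{align*}
again uniformly. Telescoping gives $\|F(\tau)^ny(0)-y(n\tau)\|\le n\,o(\tau)$ for $n\tau\le T$. This proves \eqref{conv} with $\varepsilon=1$ for $f\in D[H_P^2]$, and by density for $f\in\KK_0$.

For $\varepsilon=-1$ we use $F(-\tau)=F(\tau)^*$. The vectors $f_n:=e^{in\tau H_P}f$ with $n\tau\le T$ lie in a fixed compact subset of $\KK_0$, and
\[
 \|F(-\tau)^nf-f_n\|^2\le2\|f\|^2-2\re\langle f,F(\tau)^nf_n\rangle
 \le2\|f\|\,\|F(\tau)^nf_n-f\| .
\]
The last expression tends to zero uniformly in $n$. Finally, the symmetric product depends only on $Pf$, and the other two cases follow from
\[
 (Pe^{-i\varepsilon\tau H})^n=F(\varepsilon\tau)^{n-1}Pe^{-i\varepsilon\tau H},\qquad
 (e^{-i\varepsilon\tau H}P)^n=e^{-i\varepsilon\tau H}F(\varepsilon\tau)^{n-1}P,
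\]
because $e^{-i\varepsilon\tau H}\to I$ strongly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\{g_j\}$ be dense in $\KK_0$, and enumerate the sets $E(g_j,1/m)$, $j,m\in\N$, as $E_1,E_2,\dots$. By Lemma~\ref{key} there are $\delta_p\in(0,1)$ such that $E_p\cap(0,\delta_p)$ has logarithmic measure at most $2^{-p}$. The union $E$ of these open sets satisfies \eqref{logm}. As $\tau\to0$ outside $E$ we have $R_\tau g_j\to Rg_j$ for each $j$, hence $R_\tau g\to Rg$ for all $g\in\KK_0$. Now apply Lemma~\ref{chernoff}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $t\ne0$ put $\BB_t:=\{n:\ |t|/n\in E\}$. By Theorem~\ref{main}, the formula holds at $t$ along every infinite subset of $\N\setminus\BB_t$. Let $p_n\ge0$ satisfy $K:=\sup_{y>0}\sum_{y\le n\le2y}p_n<\infty$. For $a>0$ the substitution $t=n\tau$ gives
\[
 \int_a^{2a}\sum_{n\in\BB_t}p_n\,\frac{dt}{t}
 =\int_E\ \sum_{a/\tau\le n\le2a/\tau}p_n\,\frac{d\tau}{\tau}
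 \le K\int_E\frac{d\tau}{\tau}<\infty .
\]
Hence $\sum_{n\in\BB_t}p_n<\infty$ for almost every $t$. Taking for $p_n$ the indicator of $\NN$ proves (i). Taking $p_n=1/n$ proves (ii), since a set with a finite sum of reciprocals has density zero.

For (iii), the set of $t\in(0,T]$ with $t/n\in E$ has measure at most $T\int_{E\cap(0,T/n]}d\tau/\tau$, which tends to zero. On this set the error is at most $2\|f\|$, and off it the error tends to zero uniformly. Negative times are treated in the same way.
\end{proof}

\section{Proof of Lemma~\ref{key}}\label{s-lemma}

For $\zeta\ne0$ with $\re\zeta\ge0$ consider the bounded operator
\[
 A(\zeta):=\zeta^{-1}P\big(I-e^{-\zeta H}\big)P\quad\text{in }\KK .
\]
It is strongly continuous in $\zeta$, holomorphic for $\re\zeta>0$ and self-adjoint for $\zeta>0$. Moreover $iA(i\tau)=S(\tau)$. We have $\zeta^{-1}(1-e^{-\zeta\lambda})=\int_0^\lambda e^{-\zeta s}ds$, and by the second mean value theorem
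\[
 -\im\int_0^\lambda e^{-(x+iy)s}\,ds=\int_0^\lambda e^{-xs}\sin(ys)\,ds\ge0
 \qquad(x,y,\lambda\ge0).
\]
Therefore
\begin{equation}\label{accr}
 \re\big(iA(\zeta)\big)\ge0\quad\text{on}\quad
 Q:=\{\zeta\ne0:\ \re\zeta\ge0,\ \im\zeta\ge0\}.
\end{equation}
In particular, $(I+iA(\zeta))^{-1}$ is a contraction for $\zeta\in Q$. It is strongly continuous on $Q$ and holomorphic in the interior. We proceed in three steps.

\medskip\noindent\emph{I.} The first step compares the imaginary axis with a single real point.

\begin{lemma}\label{poisson}
For every $x>0$ and $v\in\KK$,
\begin{equation}\label{ineq}
 \frac4\pi\int_0^\infty\frac{x\tau}{(x^2+\tau^2)^2}\,
 \big\|R_\tau\big(I+iA(x)\big)v-v\big\|^2\,d\tau\le-\langle v,A'(x)v\rangle .
\end{equation}
\end{lemma}

\begin{proof}
For $\zeta\in Q$ put
\begin{gather*}
 u(\zeta):=(I+iA(\zeta))^{-1}(I+iA(x))v,\qquad B(\zeta):=A(\zeta)-A(x),\\
 h(\zeta):=\re\langle v,iB(\zeta)u(\zeta)\rangle .
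\end{gather*}
The function $h$ is continuous on $Q$ and harmonic in its interior. The definition of $u$ gives $(I+iA(x))(u-v)=-iBu$. Writing $v=u-(u-v)$ and using $A(x)=A(x)^*$, we obtain
\begin{align*}
 h(\zeta)&=\re\langle u,iBu\rangle+\re\langle u-v,(I+iA(x))(u-v)\rangle\\
 &=\re\langle u,iA(\zeta)u\rangle+\|u-v\|^2\ \ge\ \|u(\zeta)-v\|^2
\end{align*}
by \eqref{accr}. Thus $h\ge0$, and $h(i\tau)$ dominates the squared norm in \eqref{ineq}.

The map $\zeta\mapsto\zeta^2$ takes the open quadrant onto the upper half-plane. There a nonnegative harmonic function dominates the Poisson integral of its boundary values. Keeping only the negative half-axis, we get for $y>0$
\[
 h(x+iy)\ge\frac1\pi\int_0^\infty\frac{2xy}{|(x+iy)^2+\tau^2|^2}\,h(i\tau)\,2\tau\,d\tau .
\]
As $y\downarrow0$ we have $B(x+iy)=iyA'(x)+o(y)$ and $u(x+iy)\to v$. Hence $h(x+iy)/y\to-\langle v,A'(x)v\rangle$, and Fatou's lemma yields \eqref{ineq}.
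\end{proof}

\noindent\emph{II.} Next we choose $v$ so that the right-hand side of \eqref{ineq} becomes a derivative. Given $g\in\KK_0$, put
\[
 v_0:=Rg,\qquad f:=(I+H_P)v_0,\qquad v_x:=(I+A(x))^{-1}f\quad(x>0).
\]
Then $f\in\KK_0$ and $\|f\|^2\le2\|g\|^2$. As $x\downarrow0$, the nonnegative forms $\langle u,A(x)u\rangle$ increase to $\|H^{1/2}u\|^2$ for $u\in\DD$, and to infinity for $u\in\KK\setminus\DD$. We use the monotone convergence theorem for forms \cite{Si}. It says that the resolvents of an increasing family of closed nonnegative forms converge strongly, on the closure of the domain of the limit form, to the resolvent of that form. Hence $v_x\to v_0$ as $x\downarrow0$, cf.\ also \cite{Ka}.

The function $\phi(x):=\langle f,v_x\rangle$ takes values in $[0,\|f\|^2]$, and $\phi'(x)=-\langle v_x,A'(x)v_x\rangle$. We apply \eqref{ineq} with $v=v_x$ and integrate over $x$. With
\[
 d(x,\tau):=\big\|R_\tau(I+iA(x))v_x-v_x\big\|
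\]
the result is
\begin{equation}\label{double}
 \frac4\pi\int_0^\infty\!\!\int_0^\infty\frac{x\tau}{(x^2+\tau^2)^2}\,d(x,\tau)^2\,dx\,d\tau\le2\|g\|^2 .
\end{equation}

\noindent\emph{III.} We have $(I+iA(x))v_x=(1-i)v_x+if$ and $g=(1-i)v_0+if$. Since $R_\tau$ is a contraction,
\[
 \|R_\tau g-Rg\|\le d(x,\tau)+(1+\sqrt2)\,\|v_x-v_0\| .
\]
Choose $\tau_0$ so that the last term is at most $\eta/2$ for $x<\tau_0$. If $\tau\in E(g,\eta)$, then $d(x,\tau)>\eta/2$ for all $x\in(0,\tau)$. Because
\[
 \int_0^\tau\frac{x\tau}{(x^2+\tau^2)^2}\,dx=\frac1{4\tau},
\]
inequality \eqref{double} gives $\frac{\eta^2}{4\pi}\int_{E(g,\eta)}d\tau/\tau\le2\|g\|^2$. This proves Lemma~\ref{key}.\qed

\section{Resonant step sizes}\label{s-res}

All our counterexamples come from one model. Let $\HH$ have the orthonormal basis $e_0,a_k,b_k,c_k$, $k\in\N$. Given numbers $\omega_k\ge\lambda_k>0$, let $H\ge0$ be the diagonal operator with
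\[
 He_0=Hc_k=0,\qquad Ha_k=\lambda_ka_k,\qquad Hb_k=(\omega_k-\lambda_k)b_k .
\]
Let $\theta_k\ge0$ satisfy
\[
 2\sum_k\theta_k^2\le1,\qquad \EE:=\sum_k\theta_k^2\lambda_k<\infty,
\]
and put
\[
 v:=\beta e_0+\sum_k\theta_k(a_k-c_k),\qquad w_k:=\frac{a_k+b_k+c_k}{\sqrt3},
\]
where $\beta\ge0$ makes $\|v\|=1$. The vectors $v,w_1,w_2,\dots$ are orthonormal. We let $P$ project onto their closed span. Each of them lies in $D[H^{1/2}]$, so \emph{the pair $(H,P)$ is admissible}. Complex conjugation in the given basis shows that $\|F(-\tau)^nv\|=\|F(\tau)^nv\|$, so we need consider only positive times.

\begin{lemma}\label{res}
Let $\theta_k>0$ and $\tau>0$. Suppose that
\begin{equation}\label{rescond}
 \alpha:=\tau\lambda_k\le\tfrac1{10},\qquad \dist(\tau\omega_k,2\pi\Z)\le\tfrac1{10}\alpha^2 .
\end{equation}
Then for all $n\in\N$
\begin{equation}\label{decay}
 \|F(\tau)^nv\|\le e^{-3n\theta_k^2/4}+\frac{8\theta_k}{\alpha}
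 +\frac2{\theta_k^2}\Big(\tau\EE+\tau\sum_{j<k}\theta_j\lambda_j+2\sum_{j>k}\theta_j\Big).
\end{equation}
\end{lemma}

\begin{proof}
We construct an approximate eigenvector close to $v$. Write $F=F(\tau)$ and $q(\lambda)=1-e^{-i\tau\lambda}$. Expansion in the basis $v,w_1,w_2,\dots$ of $\KK$ gives
\[
 (I-F)v=r_0v+\sum_{j\ge1}r_jw_j,\qquad (I-F)w_k=r_kv+d_kw_k,
\]
where
\[
 r_0=\sum_j\theta_j^2q(\lambda_j),\qquad r_j=\frac{\theta_jq(\lambda_j)}{\sqrt3},\qquad
 d_k=\frac{q(\lambda_k)+q(\omega_k-\lambda_k)}3 .
\]
Let $\tau\omega_k\equiv\delta\pmod{2\pi}$ with $|\delta|\le\alpha^2/10$, and put $\sigma:=2-2\cos\alpha=|q(\lambda_k)|^2$. Then $\sigma\ge0.99\,\alpha^2$, and
\[
 3d_k=\sigma+e^{i\alpha}(1-e^{-i\delta})=\sigma(1+z),\qquad
 3r_k^2=-\theta_k^2e^{-i\alpha}\sigma ,
\]
with $|z|\le1/9$. Put $\gamma:=-r_k/d_k$ and $\kappa:=\gamma r_k=\theta_k^2e^{-i\alpha}/(1+z)$. We have
\[
 |\gamma|=\frac{\sqrt3\,\theta_k}{\sqrt\sigma\,|1+z|}\le\frac{2\theta_k}\alpha,\qquad
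 |\kappa-\theta_k^2|\le\frac{1/10+1/9}{8/9}\,\theta_k^2\le\frac{\theta_k^2}4 .
\]
In particular $|1-\kappa|\le1-\frac34\theta_k^2$ and $|\kappa|\le\frac54\theta_k^2$. The vector $y:=v+\gamma w_k$ satisfies
\[
 Fy=(1-\kappa)y+\xi,\qquad \xi:=\kappa\gamma w_k-r_0v-\sum_{j\ge1,\ j\ne k}r_jw_j .
\]
Denote by $X$ the sum in parentheses in \eqref{decay}. Since $|q(\lambda)|\le\min(\tau\lambda,2)$, we have $\|\xi\|\le\frac54\theta_k^2|\gamma|+X$. Now
\[
 F^ny=(1-\kappa)^ny+\sum_{m=0}^{n-1}(1-\kappa)^{n-1-m}F^m\xi ,
\]
and $F$ is a contraction. Therefore
\[
 \|F^nv\|\le|\gamma|+e^{-3n\theta_k^2/4}\big(1+|\gamma|\big)+\frac{4\|\xi\|}{3\theta_k^2}
 \le e^{-3n\theta_k^2/4}+\frac{11}3|\gamma|+\frac{4X}{3\theta_k^2},
\]
which implies \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}(i) and (iv)]
Fix $b\ge2$ and take
\[
 x_k:=b^{4^k},\qquad \theta_k:=x_k^{-4},\qquad \lambda_k:=x_k^7 .
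\]
Then $2\sum\theta_k^2\le1$ and $\EE=\sum x_k^{-1}<\infty$. Moreover,
\[
 \sum_{j<k}\theta_j\lambda_j\le2x_k^{3/4},\qquad \sum_{j>k}\theta_j\le2x_k^{-16}.
\]
Fix $t>0$ and $c>0$, and let $\tau=t/n$ with $cx_k^9\le n\le x_k^{10}$. Uniformly in such $n$,
\[
 \alpha=O(x_k^{-2}),\qquad n\theta_k^2\ge cx_k,\qquad
 \theta_k/\alpha=O(x_k^{-1}),\qquad \tau/\theta_k^2=O(x_k^{-1}).
\]
Hence, whenever the second condition in \eqref{rescond} holds, Lemma~\ref{res} gives
\begin{equation}\label{quarter}
 \|F(t/n)^nv\|=O(x_k^{-1/4})\qquad(k\to\infty).
\end{equation}

For (i) take $b=2$ and $\omega_k:=2\pi x_k^9$. Given $t>0$, let $n:=\lceil tx_k^9\rceil$. Then $|\tau\omega_k-2\pi|\le2\pi/n=O(x_k^{-9})$, whereas $\alpha^2x_k^4\to1$. So \eqref{rescond} holds for all large $k$, and \eqref{quarter} proves (i).

For (iv) take $\omega_k:=2\pi\,\lceil x_k^{11}\rceil!$. If $t>0$ is rational and $k$ is large, then $t\omega_k/n\in2\pi\Z$ for all $n\le x_k^{10}$. Thus \eqref{quarter} holds uniformly for $n\in[x_k^9,x_k^{10}]$. Form the direct sum of the fourteen models with $\log_2b=(10/9)^m$, $m=0,\dots,13$. It is admissible. Since $(10/9)^{14}>4$, the intervals $[x_k^9,x_k^{10}]$ of these models together cover all large integers. Let $f$ be the normalized sum of the fourteen vectors $v$. For each large $n$ one component of $F(t/n)^nf$ is $o(1)$, and so $\limsup_n\|F(t/n)^nf\|^2\le13/14$.
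\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}(ii) and (iii)]
We choose positive numbers $\alpha_1,N_1,\alpha_2,N_2,\dots$ in this order and set
\[
 \lambda_k:=\alpha_kN_k,\qquad \theta_k:=\alpha_k^{-1/4}N_k^{-1/2}.
\]
At step $k$ we first take $\alpha_k$ so small that
\[
 \alpha_k\le4^{-k},\qquad \alpha_k^{1/2}\sum_{j<k}\theta_j\lambda_j\le1/k .
\]
We then take $N_k$ so large that $\theta_k\le\alpha_k/k$ and, for $k\ge2$, that $\theta_k\le2^{-k}\theta_{k-1}^2$ and $N_k\ge2N_{k-1}$. We are free to increase $N_k$ further and to choose any $\omega_k\ge\lambda_k$.

These choices give $2\sum\theta_k^2\le1$, $\EE=\sum\alpha_k^{1/2}\le1$ and $\sum_{j>k}\theta_j\le2^{-k}\theta_k^2$. Fix $C\ge1$ and consider $\tau$ and $n$ with
\begin{equation}\label{window}
 C^{-1}\le\tau N_k\le C,\qquad n\ge N_k/C,\qquad \dist(\tau\omega_k,2\pi\Z)\le\alpha_k^3 .
\end{equation}
Then $\alpha_k/C\le\alpha\le C\alpha_k$, so \eqref{rescond} holds for large $k$. Also $n\theta_k^2\ge\alpha_k^{-1/2}/C$ and $\tau/\theta_k^2\le C\alpha_k^{1/2}$. By \eqref{decay}, $F(\tau)^nv\to0$ as $k\to\infty$, uniformly under \eqref{window}.

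For (iii) choose $N_k$ so large that $W\ge\alpha_k^{-3}$ on $(0,2/N_k)$, and put $\omega_k:=2\pi N_k$. Conditions \eqref{window} hold with $C=2$ when
\[
 \tau\in J_k:=N_k^{-1}\big[1,\,1+\alpha_k^3/2\pi\big],\qquad n=\lfloor1/\tau\rfloor .
\]
A set $E$ with the property \eqref{conv} must therefore contain all but finitely many $J_k$. These intervals are disjoint, and
\[
 \int_{J_k}W(\tau)\,\frac{d\tau}\tau\ge\alpha_k^{-3}\log\big(1+\alpha_k^3/2\pi\big)\ge\frac17 .
\]
This proves (iii).

For (ii) we use that $\NN$ is not sparse. We can choose $N_k$, as large as we please, so that $\NN_k:=\NN\cap[N_k,2N_k]$ has $M_k\ge\alpha_k^{-7}$ elements. Let $\omega_k\ge\lambda_k$ be an integer multiple of $2\pi\prod_{n\in\NN_k}n$. Let $\chi$ be the $2\pi$-periodic function equal to $(1-|s|/\alpha_k^3)_+$ on $[-\pi,\pi]$. Its Fourier coefficients satisfy $\chi_p\ge0$, $\sum_p\chi_p=1$ and $\chi_0=\alpha_k^3/2\pi$. The function
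\[
 G_k(t):=\frac1{M_k}\sum_{n\in\NN_k}\chi(\omega_kt/n)
\]
has period one. For fixed $p\ne0$ the functions $e^{ip\omega_kt/n}$, $n\in\NN_k$, are orthonormal in $L^2(0,1)$. The triangle inequality thus gives $\|G_k-\chi_0\|_{L^2(0,1)}\le M_k^{-1/2}$, whence
\[
 \big|\{t\in(0,1):\ G_k(t)=0\}\big|\le\frac1{M_k\chi_0^2}\le4\pi^2\alpha_k .
\]
By the Borel--Cantelli lemma, for almost every $t>0$ we have $G_k(t)>0$ for all large $k$. For each such $k$ some $n\in\NN_k$ satisfies \eqref{window} with $\tau=t/n$ and $C=\max(t,2/t)$. This proves (ii).
\end{proof}

Corollary~\ref{iff} follows from Corollary~\ref{cor}(i) and Theorem~\ref{counter}(ii).

\begin{proof}[Proof of Proposition~\ref{variable}]
Put
\[
 \alpha_k:=k^{-1/3},\qquad \lambda_k:=\alpha_kn_k,\qquad
 \vartheta_k:=\tfrac12\alpha_k^{-1/4}n_k^{-1/2}.
\]
Since $n_k\ge k$, we have $\vartheta_k\le\frac12$ and $\vartheta_k/\alpha_k\to0$. Also $\vartheta_k^2\lambda_k\to0$. Because $\sum\alpha_k^3=\infty$ and $\alpha_k\to0$, we can choose $t_k\in(0,1/\alpha_k]$ so that each $t>0$ lies in infinitely many of the intervals $I_k:=t_k[1,1+\alpha_k^3/2\pi]$. Indeed, runs of consecutive intervals can be lined up to cover $[1/m,m]$ for $m=1,2,\dots$ in turn. Let $H$ be as above with $\omega_k:=2\pi n_k/t_k\ge\lambda_k$.

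Define unit vectors $v(s)=v(-s)$ for $|s|\le1/n_1$ by
\[
 v(0):=e_0,\qquad v(1/n_k):=(1-2\vartheta_k^2)^{1/2}e_0+\vartheta_k(a_k-c_k),
\]
and by normalized linear interpolation between consecutive points $1/n_k$. They are orthogonal to all $w_j$. Both $v(s)$ and $H^{1/2}v(s)$ are continuous in $s$, also at zero. Let $P(s)$ project onto the closed span of $v(s),w_1,w_2,\dots$. Then $P(\cdot)$ is continuous, $(H,P(0))$ is admissible, and \eqref{var} holds.

Let $t\in I_k$ and $\tau=t/n_k$. Then $\alpha=t\alpha_k$ and $|\tau\omega_k-2\pi|\le\alpha_k^3$. For fixed $t$ and large $k$, Lemma~\ref{res} applies to $P(1/n_k)$, with $\theta_k=\vartheta_k$ and all other $\theta_j$ equal to zero. With $n=n_k$ the right-hand side of \eqref{decay} is
\[
 \exp\big(-\tfrac3{16}\alpha_k^{-1/2}\big)+\frac{8\vartheta_k}{t\alpha_k}+2t\alpha_k ,
\]
which tends to zero. Since $v(1/n_k)\to e_0$, the claim follows with $f=e_0$.
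\end{proof}

\section{An example}\label{s-example}

We turn to position measurements. Let $\HH=L^2(\R^d)$ and let $P$ be multiplication by the indicator of a nonempty open set $\Omega\subsetneq\R^d$. We assume the local exterior corkscrew condition:

\begin{quote}
(C) For every $L>0$ there are $c,r_0>0$ such that $B(y,r)\setminus\Omega$ contains a ball of radius $cr$ whenever $y\in\partial\Omega$, $|y|\le L$ and $0<r\le r_0$.
\end{quote}

\noindent Every locally Lipschitz domain, bounded or not, satisfies (C). We write $W^m$ for the $L^2$ Sobolev spaces and $-\Delta_\Omega$ for the Dirichlet Laplacian.

\begin{theorem}\label{free}
Assume {\rm(C)}, and let $H=-\Delta+V$ with $V$ real and bounded. Then $(H,P)$ is admissible, $H_P=-\Delta_\Omega+V$, and Theorem~\ref{main} holds with $E=\emptyset$. In particular,
\[
 (Pe^{-itH/n}P)^n\longrightarrow e^{-it(-\Delta_\Omega+V)}P
\]
strongly as $n\to\infty$, uniformly on compact $t$-intervals.
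\end{theorem}

We take $V=0$ until the last step of the proof. Then $\DD$ consists of the functions in $W^1(\R^d)$ which vanish almost everywhere outside $\Omega$, and their gradients vanish almost everywhere there too. Admissibility is clear. Put
\[
 \rho(x):=\dist(x,\R^d\setminus\Omega),\qquad
 \eta_\ell:=\min\{1,(2-2\rho/\ell)_+\}.
\]
For a fixed $L$ consider the layer $\Lambda_\ell:=\{x\in\Omega:\ \rho(x)<\ell,\ |x|<L\}$ with $\ell$ small. Constants below do not depend on $\ell$ or $\tau$.

Choose a maximal $\ell$-separated set $\{y_j\}$ in $\partial\Omega\cap B(0,L+1)$. The balls $B_j:=B(y_j,2\ell)$ cover $\Lambda_\ell$ and have bounded overlap. By (C), each contains a ball $B(z_j,2c\ell)$ disjoint from $\Omega$. Put $B_j':=B(z_j,c\ell)$. The Poincar\'e inequalities of first and second order give
\begin{align}
 \|w\|_{L^2(B_j)}&\le C\big(\ell\|\nabla w\|_{L^2(B_j)}+\|w\|_{L^2(B_j')}\big),\label{P1}\\
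 \|w\|_{L^2(B_j)}+\ell\|\nabla w\|_{L^2(B_j)}&\le C\big(\ell^2\|\nabla^2w\|_{L^2(B_j)}+\|w\|_{L^2(B_j')}\big).\label{P2}
\end{align}

The first lemma is a boundary decay estimate of a known type, cf.\ \cite{Da,Wa}. We include a proof of the local version that we need.

\begin{lemma}\label{boundary}
We have $\DD=W^1_0(\Omega)$, and so $H_P=-\Delta_\Omega$. If $v\in D[H_P]$ is supported in $B(0,L)$, there is $\nu\in(0,1)$ such that $\|\nabla v\|_{L^2(\Lambda_\ell)}\le C\ell^\nu$.
\end{lemma}

\begin{proof}
Let $v\in\DD$ be supported in $B(0,L)$, and put $J(\ell):=\int_{\Lambda_\ell}|\nabla v|^2$. Summing \eqref{P1} over $j$ gives
\begin{equation}\label{layer}
 \int_{\Lambda_\ell}|v|^2\le C\ell^2J(2\ell).
\end{equation}
Since $J(\ell)\to0$ as $\ell\to0$, it follows that $\eta_\ell v\to0$ in $W^1$. Thus $v\in W^1_0(\Omega)$. Functions with bounded support are dense in $\DD$, which proves the first claim.

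Now let $v\in D[H_P]$ and $M\in\N$. Let $\psi$ equal $1$ for $\rho\le\ell$, $0$ for $\rho\ge2^M\ell$, and $1-M^{-1}\log_2(\rho/\ell)$ in between. Then $|\nabla\psi|\le2/(M\rho)$. Applying \eqref{layer} on each of the $M$ dyadic layers, we get for small $\ell$
\[
 J(\ell)\le\|\nabla(\psi v)\|^2=\re\langle\psi^2v,H_Pv\rangle+\|v\nabla\psi\|^2
 \le C_M\ell+\frac CM\,J(2^{M+1}\ell),
\]
with $C$ independent of $M$. Fix $M\ge2C$. Iteration gives $J(\ell)=O(\ell^{1/(M+1)})$.
\end{proof}

Fix $g\in\KK$ with $\|g\|=1$, and let $u:=R_\tau g$. We average $u$ over one time step:
\[
 w:=\frac1\tau\int_0^\tau e^{-isH}u\,ds=m(\tau H)u,\qquad m(s):=\frac{1-e^{-is}}{is}.
\]
The function $m$ vanishes at the resonant points $2\pi,4\pi,\dots$. We have
\begin{equation}\label{loss}
 \|(I-e^{-i\tau H})u\|^2=2\tau\re\langle u,S(\tau)u\rangle=2\tau\re\langle u,g-u\rangle\le2\tau .
\end{equation}
Since $iHw=\tau^{-1}(I-e^{-i\tau H})u$, we see that $w\in W^2(\R^d)$ and
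\begin{equation}\label{weq}
 iPHw=g-u,\qquad \|\nabla^2w\|=\|Hw\|\le(2/\tau)^{1/2}.
\end{equation}

\begin{lemma}\label{small}
Let $0<\epsilon<\frac12$ and $\ell=\tau^{1/2-\epsilon}$. Then $\|\nabla(\eta_\ell w)\|_{L^2(\Lambda_\ell)}\le C\tau^{-\epsilon}$ for small $\tau$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_0^\infty(B(0,1))$ be even with integral one. Put $r:=c\ell$ and $\varphi_r:=r^{-d}\varphi(\cdot/r)$. Since $u$ vanishes outside $\Omega$, we have $\varphi_r*u=0$ on each $B_j'$. Let $\hat\varphi(\xi):=\int e^{-i\xi\cdot x}\varphi(x)\,dx$. For $r^2\ge\tau$ and every $N$,
\[
 \big|m(\tau|\xi|^2)-\hat\varphi(r\xi)\big|
 \le C\,\frac{r^2}\tau\,\big|1-e^{-i\tau|\xi|^2}\big|+C_N\Big(\frac\tau{r^2}\Big)^N .
\]
Indeed, if $\tau|\xi|^2\le1$, both terms on the left are $1+O(r^2|\xi|^2)$, and $\tau|\xi|^2\le2|1-e^{-i\tau|\xi|^2}|$. If $\tau|\xi|^2>1$, we use $|m(s)|\le|1-e^{-is}|$ for $s>1$ and the rapid decay of $\hat\varphi$. Plancherel's theorem and \eqref{loss} now give, for $N$ large,
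\[
 \|w\|_{L^2(\bigcup B_j')}\le\|w-\varphi_r*u\|\le C\ell^2\tau^{-1/2}+C_N'\tau^{2\epsilon N}\le C'\ell^2\tau^{-1/2}.
\]
Summing \eqref{P2} over $j$ and using \eqref{weq}, we obtain
\[
 \ell^{-1}\|w\|_{L^2(\Lambda_\ell)}+\|\nabla w\|_{L^2(\Lambda_\ell)}\le C\ell\tau^{-1/2}=C\tau^{-\epsilon}.
\]
Since $|\nabla\eta_\ell|\le2/\ell$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
Let $v\in D[H_P]$ be supported in $B(0,L)$. Take $\nu$ from Lemma~\ref{boundary}, and put $\epsilon:=\nu/4$ and $\ell:=\tau^{1/2-\epsilon}$. The function $(1-\eta_\ell)w$ belongs to $\DD$. Hence by \eqref{weq}
\[
 -i\langle v,g-u\rangle=\langle\nabla v,\nabla w\rangle
 =\langle H_Pv,(1-\eta_\ell)w\rangle+\langle\nabla v,\nabla(\eta_\ell w)\rangle .
\]
By Lemmas~\ref{boundary} and~\ref{small}, the last term is $O(\ell^\nu\tau^{-\epsilon})=O(\tau^{\nu(1-\nu)/4})$. The term before it equals $\langle H_Pv,u\rangle+o(1)$, because $m(\tau H)^*(1-\eta_\ell)H_Pv\to H_Pv$ and $\|u\|\le1$. Consequently,
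\[
 \langle(I-iH_P)v,R_\tau g\rangle\longrightarrow\langle v,g\rangle=\langle(I-iH_P)v,Rg\rangle .
\]
Multiplication by smooth cutoff functions shows that the elements of $D[H_P]$ with bounded support form a core. Thus $R_\tau g\to Rg$ weakly. Moreover,
\[
 \|R_\tau g\|^2\le\re\langle R_\tau g,g\rangle\longrightarrow\re\langle Rg,g\rangle=\|Rg\|^2 ,
\]
so the convergence is strong. Lemma~\ref{chernoff} with $\Gamma=(0,1)$ proves the theorem for $V=0$.

Finally, let $V$ be bounded. After a shift we may assume $V\ge0$. We mark the objects belonging to $-\Delta+V$ by a tilde, so that $\tilde H_P=H_P+PVP$. Duhamel's formula gives $\tilde S(\tau)=S(\tau)+iPV_\tau P$, where $\|V_\tau\|\le\|V\|$ and $V_\tau\to V$ strongly. For $v\in D[H_P]$ put $v_\tau:=R_\tau(I+iH_P)v$. Then $v_\tau\to v$ and
\[
 (I+\tilde S(\tau))v_\tau=(I+iH_P)v+iPV_\tau v_\tau\longrightarrow(I+i\tilde H_P)v .
\]
Since $\tilde R_\tau$ is a contraction, this shows that $\tilde R_\tau\to\tilde R$ strongly. Lemma~\ref{chernoff} applies again.
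\end{proof}

For an arbitrary open set, Theorem~\ref{main} gives convergence outside a set of step sizes of finite logarithmic measure. We do not know whether this set can be taken empty without condition (C).

\end{document}
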